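\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Modified Bessel functions of matrix argument:\\ bounds of Amos type in every dimension\\ and the Br\'ezin--Gross formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(x_1,\dots,x_p)$ be the first kind modified Bessel function of a $p\times p$ matrix argument, with order $\nu\ge-1/2$ and arbitrary Jack parameter. For $p=1$ its logarithmic derivative is $I_{\nu+1}(x)/I_\nu(x)$. We prove a comparison principle for the Riccati system satisfied by the logarithmic derivatives of $F$, and we deduce upper and lower algebraic bounds of Amos type for all $p$ and all arguments. In the real and complex cases they determine $x_i\,\partial\log F/\partial x_i$ to within $3/2$, whatever the dimension. It follows that the large $p$ formula of Br\'ezin and Gross holds for every Jack parameter, with an explicit error bound, on both sides of its phase transition. In the complex case, with $\nu\ge0$, this formula with an explicit constant is a lower bound for $F$ for every $p$ and every argument, and $F$ exceeds it by a factor of at most $(1+p/(\nu+5/16))^{25/128}$. This also gives two-sided bounds for the Tur\'an determinants $\det[I_{\nu+j-i}(x)]$ of all orders.
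\end{abstract}

\section{Introduction}

The inequalities of Amos \cite{Amos},
\begin{equation}\label{amos}
\frac{x}{\nu+1+\sqrt{(\nu+1)^2+x^2}}<\frac{I_{\nu+1}(x)}{I_\nu(x)}<\frac{x}{\nu+\frac12+\sqrt{(\nu+\frac12)^2+x^2}},
\end{equation}
are widely used because they are elementary and remain accurate for all sizes of the order and the argument. Segura has shown that these bounds, and much sharper ones, follow from the qualitative study of the Riccati equation and of related first order equations \cite{RS,Seg21,Seg24}. The theory in one variable is now very detailed: the best bounds of Amos type are known \cite{HG,Seg23}, and Segura and Suzuki \cite{SS1,SS2} have proved the conjecture on $I_\nu(x)K_\nu(x)$ stated in \cite{Seg21}.

Much less is known for Bessel functions of a $p\times p$ matrix argument. They are the normalizing constants of the matrix von Mises--Fisher distributions \cite{Chi}, and in lattice gauge theory they appear as the Br\'ezin--Gross--Witten integral \cite{BG,GW}. There are Laplace approximations \cite{BW}, and error bounds for the power series under growth restrictions on the argument \cite{BR}. For the unitary integral, Br\'ezin and Gross \cite{BG} obtained by formal arguments a closed expression for the leading behaviour as $p\to\infty$, which has a phase transition. Rigorous results in this limit cover small arguments \cite{CGM,Nov} and multiples of the identity \cite{Joh,BDJ,CXZ}, and in the real and complex cases the limit has been characterized by a variational problem \cite{GH}. We know of no earlier counterpart of (\ref{amos}) which stays accurate for all arguments as the dimension grows.

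In this paper we obtain such bounds. Let $r_1,\dots,r_p$ be the logarithmic derivatives of the function $F$ of order $\nu$ and Jack parameter $1/k$ ($k=\frac12,1,2$ for real, complex and quaternion matrices). We introduce algebraic functions $B_i(A,x)$, which reduce to $x/(A+\sqrt{A^2+x^2})$ when $p=1$, and we prove that
$$
B_i(\nu+2,x)\le r_i(x)\le B_i(\nu+\tfrac12,x)
$$
for $k\le1$ and $\nu+\frac12\ge\frac25k$, with similar results for all $k>0$ and $\nu\ge-\frac12$ (Theorem \ref{ratios}). The shifts of the order do not depend on $p$. Integration gives the Br\'ezin--Gross formula for every $k$, with an explicit error bound (Theorem \ref{allk}).

For complex matrices we go further and enclose $F$ itself between two closed expressions (Theorem \ref{complex}). Their quotient is less than $5$ for all $p\le1000$, all $\nu\ge0$ and all arguments, although $\log F$ is typically of order $p^2$. The function of the second kind is not considered here.

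The difficulty in several variables is that the Riccati equations are coupled through divided differences, whose coefficients have no fixed sign, so that nullclines cannot be used as barriers. The main observation is that one differentiation gives all the couplings the same sign. The resulting nonlocal equation has a maximum principle, which we combine with a sliding argument in the spirit of \cite{BN}. In one variable, a second order maximum principle was applied to $I_\nu K_\nu$ in \cite{SS2}. Our comparison functions are modelled on the formal solution of \cite{BG} (see also \cite{AC}). Section \ref{sec2} contains the comparison principle and the bounds for general $k$, and section \ref{sec3} treats the complex case. The information needed on the behaviour at infinity is proved in the Appendix.

\section{Bounds from the Riccati system}\label{sec2}

Throughout, $p\ge1$, $k>0$, $\nu\ge-1/2$, $x\in[0,\infty)^p$ and
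$$
c=\nu+1+k(p-1),\qquad \bar k=\max\{1,k\}.
$$
The function we study is
$$
F(x)={}_0F_1^{(1/k)}\Big(c;\frac{x_1^2}{4},\dots,\frac{x_p^2}{4}\Big)
=\sum_\lambda\frac{C^{(1/k)}_\lambda(x_1^2/4,\dots,x_p^2/4)}{|\lambda|!\,\prod_{j=1}^p(c-k(j-1))_{\lambda_j}},
$$
where the sum is over partitions with at most $p$ parts and the Jack polynomials are normalized by $\sum_{|\lambda|=n}C^{(1/k)}_\lambda(y)=(y_1+\dots+y_p)^n$. It is a symmetric entire function of the $x_i^2$. We define the ratios
$$
r_i(x)=\frac{1}{F(x)}\frac{\partial F(x)}{\partial x_i}.
$$

For $k=\frac12,1,2$ and $\nu=k(n-p+1)-1$, $F(x)$ is the average of $\exp({\rm Re}\sum_ix_iU_{ii})$ over the real, complex or quaternion $n\times p$ matrices $U$ with orthonormal columns. Then $r_i$ is the mean of $U_{ii}$ under the corresponding von Mises--Fisher distribution. The Br\'ezin--Gross--Witten integral is the case $k=1$, $\nu=0$.

Two known facts are the input for this section. The function $F$ is the Bessel function of the root system $B_p$ with multiplicities $\nu+\frac12$ and $k$ and with second argument $(1,\dots,1)$ \cite[Section 4]{Ros07}. Hence, by R\"osler's positivity theorem \cite{Ros99},
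\begin{equation}\label{laplace}
F(x)=\int_{[-1,1]^p}e^{x\cdot\xi}\,dP(\xi)
\end{equation}
for a probability measure $P$ which is invariant under permutations and changes of sign of the coordinates. Secondly, $F$ satisfies Muirhead's system of differential equations (\cite{Mui}; for general $k$ it is the confluent form of the system in \cite{Kan}). In terms of the ratios it reads
\begin{equation}\label{ric}
\frac{\partial r_i}{\partial x_i}+r_i^2+\frac{2\nu+1}{x_i}r_i
+k\sum_{j\ne i}\left(\frac{r_i-r_j}{x_i-x_j}+\frac{r_i+r_j}{x_i+x_j}\right)=1 .
\end{equation}

We will work with the variables $t_i=x_i^2$, $t\in Q=[0,\infty)^p$. We write $\partial_i=\partial/\partial t_i$, and $\tau_j$ denotes the interchange of $t_1$ and $t_j$. Let
$$
v=r_1/x_1=2\partial_1\log F,
$$
which is smooth in $Q$. By symmetry $r_j/x_j=v\circ\tau_j$, and (\ref{ric}) becomes $\cR v=0$, where
\begin{equation}\label{R}
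\cR V=2t_1\partial_1V+t_1V^2+2(\nu+1)V+2k\sum_{j=2}^p\frac{t_1V-t_j\,V\circ\tau_j}{t_1-t_j}-1 .
\end{equation}
Differentiating with respect to $t_1$ and using $\partial_1(v\circ\tau_j)=\partial_jv$, we get $\cN_\nu v=0$, where
\begin{equation}\label{N}
\cN_\mu V=t_1\partial_1^2V+(\mu+2+t_1V)\partial_1V+\tfrac12V^2+k\sum_{j=2}^p\cJ_jV,
\end{equation}
\begin{equation}\label{J}
\cJ_jV=\frac{t_1\partial_1V-t_j\partial_jV}{t_1-t_j}+\frac{t_j\,(V\circ\tau_j-V)}{(t_1-t_j)^2}.
\end{equation}
The coefficient of $V\circ\tau_j$ changes sign in (\ref{R}), but it is nonnegative in (\ref{J}). By Taylor's formula, if $V$ is $C^2$ then $\cJ_jV$ extends continuously to $t_1=t_j$, where
\begin{equation}\label{Jdiag}
\cJ_jV=\partial_1V+\tfrac12t_j(\partial_1-\partial_j)^2V .
\end{equation}
We also note that $\cJ_j(1/t_1)=0$, and we use this value at $t_j=0$ too.

\subsection{A comparison principle}

\begin{lemma}\label{max}
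Let $d=d_0-\delta/t_1$, with $d_0\in C^2(Q)$ and $\delta\ge0$ (if $\delta>0$ we exclude $t_1=0$). At a point where $d$ attains its global maximum,
$$
t_1\partial_1^2d\le0,\qquad\partial_1d\le0,\qquad\cJ_jd\le0\quad(j\ge2).
$$
\end{lemma}

\begin{proof}
The first two inequalities are clear, and $t_i\partial_id=0$ for all $i$. If $t_j=0$, then $\cJ_jd=\partial_1d_0\le\partial_1d\le0$. If $t_j>0$ and $t_j\ne t_1$, the first term of (\ref{J}) vanishes and the second is not positive. If $t_j=t_1>0$, we use (\ref{Jdiag}).
\end{proof}

\begin{lemma}\label{comp}
Let $V\in C^2(Q)$. Assume that the functions $t_j\partial_jV$ are bounded and that, for some positive constants $a_1,a_2$,
\begin{equation}\label{adm}
\frac1{x_1+a_2}\le V\le\frac1{x_1+a_1}.
\end{equation}
\begin{enumerate}
\item If $\inf\{\cN_\nu V:t\in Q,\ t_1\le T\}>0$ for every $T$, then $V\le v$.
\item Let $\mu\ge\nu$ and $\mu^2\ge\nu^2$. If $\sup\{\cN_\mu V:t\in Q,\ t_1\le T\}<0$ for every $T$, then $v\le V+(\mu-\nu)/t_1$.
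\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda>0$ let $V^\lambda(t)=\lambda V(\lambda t)$. Then $(\cN_\mu V^\lambda)(t)=\lambda^2(\cN_\mu V)(\lambda t)$, the derivative $\partial V^\lambda/\partial\lambda$ is bounded, and
\begin{equation}\label{scaled}
\frac{\lambda}{\sqrt\lambda\,x_1+a_2}\le V^\lambda\le\frac{\lambda}{\sqrt\lambda\,x_1+a_1}.
\end{equation}
By Lemma \ref{apriori} of the Appendix, $c_0/(1+x_1)\le v\le\min\{1,1/x_1\}$ with $c_0>0$, and $x_1v\to1$ as $x_1\to\infty$, uniformly in the other variables.

We start with part 2. Let $\tilde v=v-(\mu-\nu)/t_1$. Substitution in (\ref{N}) gives
$$
\cN_\mu\tilde v=\cN_\nu v+\frac{\mu^2-\nu^2}{2t_1^2}\ge0 .
$$
Since $\mu+t_1\tilde v=\nu+t_1v$, we also have
\begin{equation}\label{lin}
\cN_\mu\tilde v-\cN_\mu V^\lambda=\cL(\tilde v-V^\lambda)+q\,(\tilde v-V^\lambda),
\end{equation}
where
$$
\cL=t_1\partial_1^2+(\nu+2+t_1v)\partial_1+k\sum_{j\ge2}\cJ_j,\qquad q=t_1\partial_1V^\lambda+\tfrac12(\tilde v+V^\lambda).
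$$

The function $M(\lambda)=\sup(\tilde v-V^\lambda)$ is continuous, and by (\ref{scaled}) $M(\Lambda)\le0$ for some $\Lambda>1$. Suppose that $M(1)>0$, and choose $\lambda_0\in(1,\Lambda)$ with $M(\lambda_0)>0$. By (\ref{scaled}) there is $T$ such that $V^\lambda\ge1/x_1\ge\tilde v$ whenever $t_1\ge T$ and $\lambda\in[\lambda_0,\Lambda]$.

For any small $\gamma>0$ there is $\lambda\in[\lambda_0,\Lambda]$ with $M(\lambda)=\gamma$. Let $h=t_1+\dots+t_p$ and take $\epsilon\in(0,\gamma)$ so small that $d=\tilde v-V^\lambda-\epsilon h$ is positive somewhere. Then $d$ attains a positive maximum at a point $t^*$. There $0<\tilde v-V^\lambda\le\gamma$, and therefore $t_1^*<T$. Lemma \ref{max} gives $\cL d(t^*)\le0$. Moreover, $q$ and $\cL h=\nu+2+t_1v+k(p-1)$ are bounded above for $t_1\le T$ by a positive constant $C$ independent of $\gamma$. Then (\ref{lin}) gives
$$
-\cN_\mu V^\lambda(t^*)\le C\epsilon+C\gamma\le2C\gamma .
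$$
By hypothesis, the left side has a positive lower bound independent of $\gamma$. This is a contradiction for small $\gamma$, and hence $M(1)\le0$.

For part 1 we take $\mu=\nu$ and $M(\lambda)=\sup(V^\lambda-v)$. Now $M(\Lambda)\le0$ for some $\Lambda\in(0,1)$. If $M(1)>0$, we choose $\lambda_0\in(\Lambda,1)$ with $M(\lambda_0)>0$, and $T$ such that $x_1V^\lambda\le\sqrt{\lambda_0}\le x_1v$ for $t_1\ge T$ and $\lambda\in[\Lambda,\lambda_0]$. The same argument with $d=V^\lambda-v-\epsilon h$ gives $\cN_\nu V^\lambda(t^*)\le2C\gamma$, again a contradiction.
\end{proof}

\subsection{Properties of the algebraic bounds}

Given $s\ge0$ we write $\zeta_j=\zeta_j(s)=\sqrt{t_j+s^2}$. We add an index $0$ with $t_0=0$, so that $\zeta_0=s$. The next identity is used in both sections. Its case $w_*=0$ is the algebra behind the solution of \cite{BG}.

\begin{lemma}\label{alg}
Let $s>0$, $J\subset\{0,\dots,p\}$ and $m_j\ge0$ for $j\in J$. Put $w_j=m_j/\zeta_j$, $w_*=1-\sum_Jw_j$, and for $z\ge0$, with $\zeta=\sqrt{z+s^2}$,
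\begin{equation}\label{u}
u(z)=\frac1\zeta\Big(1-\sum_{j\in J}\frac{m_j}{\zeta+\zeta_j}\Big)=\frac{w_*}{\zeta}+\sum_{j\in J}\frac{w_j}{\zeta+\zeta_j}.
\end{equation}
Then
\begin{equation}\label{ident}
zu(z)^2+2\sum_{j\in J}m_j\frac{zu(z)-t_ju(t_j)}{z-t_j}=1-\frac{w_*^2s^2}{\zeta^2},
\end{equation}
and the derivatives with respect to the parameters are
\begin{equation}\label{par}
\frac{\partial u}{\partial s}=-\frac{w_*s}{\zeta^3},\qquad
\frac{\partial u}{\partial t_j}=\frac{m_j}{2\zeta\zeta_j(\zeta+\zeta_j)^2}.
\end{equation}
\end{lemma}

\begin{proof}
The equality in (\ref{u}) and the formulas (\ref{par}) are direct; for the first derivative use $\partial_s[\zeta(\zeta+\zeta_j)]^{-1}=-s/(\zeta^3\zeta_j)$. Now let $J^*=J\cup\{*\}$ and $\zeta_*=0$, so that $u(z)=\sum_{l\in J^*}w_l/(\zeta+\zeta_l)$. For any numbers $a_l$, symmetrization gives
$$
2\sum_{j\in J}\sum_{l\in J^*}\frac{\zeta_j}{\zeta_j+\zeta_l}a_ja_l=\Big(\sum_{l\in J^*}a_l\Big)^2-a_*^2 .
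$$
Because $z-t_j=(\zeta-\zeta_j)(\zeta+\zeta_j)$, the choices $a_l=w_l$ and $a_l=w_l/(\zeta+\zeta_l)$ give
$$
2\sum_Jm_ju(t_j)=1-w_*^2,\qquad 2\sum_Jm_j\frac{u(z)-u(t_j)}{z-t_j}=\frac{w_*^2}{\zeta^2}-u(z)^2 .
$$
Adding $z$ times the second equation to the first we obtain (\ref{ident}).
\end{proof}

We now define the bounds. For $A>0$ let
\begin{equation}\label{B}
U_i(s)=\frac1{\zeta_i}\Big(1-\frac{A}{\zeta_i+s}-\sum_{j\ne0,i}\frac{k}{\zeta_i+\zeta_j}\Big),\qquad B_i(A,x)=x_i\max_{s>0}U_i(s).
\end{equation}
By (\ref{par}),
\begin{equation}\label{g}
U_i'(s)=\frac{s\,g_i(s)}{\zeta_i^3},\qquad g_i(s)=\frac As+\sum_{j\ne0,i}\frac{k}{\zeta_j}-1 .
\end{equation}
The maximum is therefore attained at the only zero $\sigma_i$ of $g_i$. This zero is a smooth function of $t\in Q$, it does not depend on $t_i$, and $A\le\sigma_i\le A+k(p-1)$. By (\ref{u}),
\begin{equation}\label{mix}
B_i(A,x)=\sum_{j\ne i}w_j\,\frac{x_i}{\sqrt{x_j^2+\sigma_i^2}+\sqrt{x_i^2+\sigma_i^2}},
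\end{equation}
where the sum includes $j=0$, with $x_0=0$. The weights $w_0=A/\sigma_i$ and $w_j=k/\zeta_j(\sigma_i)$ add up to $1$. Thus, as a function of $x_i$, $B_i$ is a convex combination of functions of Amos type. It is continuous and nonincreasing in $A$.

The numbers $\sigma_i$ differ from one index to another, and the next lemma estimates the effect of this.

\begin{lemma}\label{excess}
Let $j\ge2$, $\sigma=\sigma_1$, $\zeta=\zeta_1(\sigma)$, $\eta=\zeta_j(\sigma)$ and $X_j=U_j(\sigma_j)-U_j(\sigma)$. Then $X_j\ge0$, and if $A\ge2k/5$ then
$$
t_jX_j\le\frac{k\sigma^2}{2}\Big(\frac1\zeta-\frac1\eta\Big)^2 .
$$
\end{lemma}

\begin{proof}
We have $X_j\ge0$ because $\sigma_j$ maximizes $U_j$. Put $\Delta=g_j(\sigma)=g_j(\sigma)-g_1(\sigma)=k(1/\zeta-1/\eta)$. We have to show that
$$
t_jX_j=\int_\sigma^{\sigma_j}\frac{t_js\,g_j(s)}{\zeta_j(s)^3}\,ds\le\frac{\sigma^2\Delta^2}{2k}.
$$
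We will use that $\rho-\rho^3<2/5$ for $0\le\rho\le1$.

If $\Delta\le0$ then $\sigma_j\le\sigma$. In $[\sigma_j,\sigma]$ we have $g_j'\le-A/\sigma^2$, and so $0\le-g_j(s)\le|\Delta|-A(\sigma-s)/\sigma^2$. The integral of $|g_j|$ is then at most $\sigma^2\Delta^2/(2A)$. Since $t_js/\zeta_j(s)^3=\rho-\rho^3$ with $\rho=s/\zeta_j(s)$, we get $t_jX_j\le\sigma^2\Delta^2/(5A)\le\sigma^2\Delta^2/(2k)$.

If $\Delta>0$ then $\sigma_j>\sigma$. As a function of $1/s$, $g_j$ has derivative $A+k\sum_{l\ne0,j}(s/\zeta_l(s))^3$, and it is therefore concave. At $s=\sigma$ this derivative is at least $A+k\rho^3\ge k\rho$, where now $\rho=\sigma/\zeta$. Hence, in $[\sigma,\sigma_j]$,
$$
0\le s\,g_j(s)\le s\Big[\Delta-k\rho\Big(\frac1\sigma-\frac1s\Big)\Big]=k\Big(\frac\sigma\zeta-\frac s\eta\Big).
$$
The integral of $sg_j$ is then at most $\eta\sigma^2\Delta^2/(2k)$, while $t_j/\zeta_j(s)^3\le1/\eta$ in this interval.
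\end{proof}

\begin{lemma}\label{sign}
Let $V=U_1(\sigma_1)$, so that $B_1(A,x)=x_1V$. Then $V$ is smooth in $Q$, it satisfies (\ref{adm}), and the functions $t_j\partial_jV$ are bounded. With $\sigma=\sigma_1$, $\zeta=\zeta_1(\sigma)$ and $\omega=A/(2\zeta(\zeta+\sigma)^3)$, the following holds:
\begin{enumerate}
\item If $A>\mu+2$, then $\cN_\mu V\ge(A-\mu-2)\,\omega$.
\item If $A=\mu+\frac32-\bar k\ge\frac25k$, then $\cN_\mu V\le-\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{alg} with $s=\sigma$, $J=\{0,2,\dots,p\}$, $m_0=A$ and $m_j=k$ for $j\ge2$. Then $w_*=0$ and $V=u(t_1)$. Because $\sigma$ does not depend on $t_1$, the derivatives of $V$ with respect to $t_1$ are
\begin{equation}\label{ders}
u'=-\sum_J\frac{m_j}{2\zeta\zeta_j(\zeta+\zeta_j)^2},\qquad
u''=\sum_J\frac{m_j(3\zeta+\zeta_j)}{4\zeta^3\zeta_j(\zeta+\zeta_j)^3}.
\end{equation}
Because $\partial u/\partial s=0$, for $j\ge2$ the derivative $\partial_jV$ is given by the second formula in (\ref{par}). Thus $t_1|\partial_1V|\le1/(2A)$ and $0\le t_j\partial_jV\le k/(2A^2)$. With $a=\sum_Jw_j\zeta_j=A+k(p-1)$, Jensen's inequality gives $V\ge1/(\zeta+a)\ge1/(x_1+2a)$, and clearly $V\le1/(x_1+A)$.

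By continuity we may assume that $t_1\ne t_j$ for $j\ge2$. The derivative of (\ref{ident}) at $z=t_1$ is
$$
t_1uu'+\tfrac12u^2+Au'+k\sum_{j\ge2}\left[\frac{t_1u'}{t_1-t_j}+\frac{t_j(u(t_j)-u)}{(t_1-t_j)^2}\right]=0 .
$$
Subtracting it from (\ref{N}),
$$
\cN_\mu V=t_1u''+(\mu+2-A)u'+\sum_{j\ge2}E_j,
$$
$$
E_j=kt_j\,\frac{V\circ\tau_j-u(t_j)-(t_1-t_j)\partial_jV}{(t_1-t_j)^2}.
$$
Here $V\circ\tau_j=U_j(\sigma)+X_j$, and
$$
U_j(\sigma)-u(t_j)=\frac k{\zeta_j}\Big(\frac1{2\zeta_j}-\frac1{\zeta+\zeta_j}\Big),\qquad
(t_1-t_j)\partial_jV=\frac{k(\zeta-\zeta_j)}{2\zeta\zeta_j(\zeta+\zeta_j)} .
$$
It follows that
\begin{equation}\label{E}
E_j=\frac{k^2t_j}{2\zeta\zeta_j^2(\zeta+\zeta_j)^3}+\frac{kt_jX_j}{(t_1-t_j)^2}\ge0 .
\end{equation}
For $j\in J$ define
$$
\omega_j=\frac{m_j}{2\zeta(\zeta+\zeta_j)^3}\Big(1+\frac{\sigma^2}{\zeta\zeta_j}\Big),
$$
so that $\omega_0\ge\omega$. From (\ref{ders}), using $t_1=\zeta^2-\sigma^2$ and $\zeta\ge\sigma$,
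\begin{align*}
-u'&=\sum_J\frac{m_j}{2\zeta(\zeta+\zeta_j)^3}\Big(1+\frac{\zeta}{\zeta_j}\Big)\ge\sum_J\omega_j,\\
-t_1u''-\tfrac32u'&=\sum_J\frac{m_j}{2\zeta(\zeta+\zeta_j)^3}\Big(1+\frac{3\sigma^2}{2\zeta\zeta_j}+\frac{\sigma^2}{2\zeta^2}\Big)\ge\sum_J\omega_j .
\end{align*}
Part 1 follows from the first of these inequalities, because $u''\ge0$ and $E_j\ge0$.

For part 2 we insert Lemma \ref{excess} in (\ref{E}) and use $t_j=\zeta_j^2-\sigma^2$:
$$
E_j\le\frac{k^2}{2\zeta(\zeta+\zeta_j)^3}\left(\frac{\zeta_j^2-\sigma^2}{\zeta_j^2}+\frac{\sigma^2(\zeta+\zeta_j)}{\zeta\zeta_j^2}\right)=k\,\omega_j .
$$
As $\mu+2-A=\frac32+(\bar k-1)$, we conclude that
$$
\cN_\mu V\le-\bar k\sum_J\omega_j+k\sum_{j\ge2}\omega_j\le-\omega_0 .\qedhere
$$
\end{proof}

\subsection{Bounds for the ratios and for the function}

\begin{theorem}\label{ratios}
Let $p\ge1$, $k>0$, $\nu\ge-1/2$ and $\bar k=\max\{1,k\}$. The following bounds hold for $1\le i\le p$ and all $x\in[0,\infty)^p$ with $x_i>0$:
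\begin{equation}\label{main1}
B_i(\nu+2,x)\le r_i(x)\le B_i(\nu+2,x)+\frac{3\bar k}{2x_i}.
\end{equation}
If $\nu+\frac32-\bar k\ge\frac25k$, then also
\begin{equation}\label{main2}
r_i(x)\le B_i(\nu+\tfrac32-\bar k,x).
\end{equation}
\end{theorem}

\begin{proof}
By symmetry we take $i=1$. Because $\sigma_1\le A+k(p-1)$, the function $\omega$ of Lemma \ref{sign} has a positive lower bound on each set $t_1\le T$, so that Lemma \ref{comp} applies.

The first parts of Lemmas \ref{comp} and \ref{sign} give $r_1\ge B_1(A,x)$ for every $A>\nu+2$, and we let $A\to\nu+2$. The second parts with $\mu=\nu$ give (\ref{main2}). Finally, take $\mu=\nu+\frac32\bar k$. Then $\mu>|\nu|$, and $A=\nu+\frac32+\frac12\bar k$ is at least $\frac25k$ and at least $\nu+2$. Therefore $r_1-3\bar k/(2x_1)\le B_1(A,x)\le B_1(\nu+2,x)$.
\end{proof}

\begin{remark}
For the averages over $n\times p$ matrices, (\ref{main1}) always applies. The bound (\ref{main2}) applies for $n\ge p$ in the complex case and for $n>p$ in the real and quaternion cases. By (\ref{B}), with $A=\nu+2$ we have $r_i\ge x_iU_i(s)$ for every $s>0$, so no equation has to be solved to obtain a lower bound.
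\end{remark}

We now pass from the ratios to the function. For $A,b\ge0$ let $\sigma$ be the positive solution of
\begin{equation}\label{sigma}
\frac{A+b}{\sigma}+\sum_{j=1}^p\frac{k}{\sqrt{x_j^2+\sigma^2}}=1 .
\end{equation}
There is no such solution only when $A=b=0$ and $k\sum_j1/x_j\le1$, and then we put $\sigma=0$. With $\zeta_i=\sqrt{x_i^2+\sigma^2}$ we define
\begin{equation}\label{Psi}
\begin{split}
\Psi_{A,b}(x)={}&\sum_{i=1}^p\big[\zeta_i-A\log(\zeta_i+\sigma)\big]-\frac k2\sum_{i,j=1}^p\log(\zeta_i+\zeta_j)\\
&-\int_{A+b}^{\sigma}\frac{(s-A)^2-b^2}{2ks}\,ds .
\end{split}
\end{equation}
The integral is elementary, and $\Psi_{A,b}(x)$ is continuous in $(A,b)$. For $k=1$, $\Psi_{0,0}$ is, up to an additive constant, the Br\'ezin--Gross expression for $\log F$. Its two phases are $\sigma>0$ and $\sigma=0$.

Let $A+b>0$. Then $\Psi_{A,b}$ is a smooth function of $t\in Q$. If $\sigma$ is regarded as a free variable, the derivative of the first line of (\ref{Psi}) with respect to it is $(\sigma-A)H-\frac12k\sigma H^2$, where $H=\sum_{j\ge1}1/\zeta_j$. By (\ref{sigma}) this equals $((\sigma-A)^2-b^2)/(2k\sigma)$. Hence (\ref{Psi}) is stationary in $\sigma$, and
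\begin{equation}\label{grad}
\frac{\partial\Psi_{A,b}}{\partial x_i}=\frac{x_i}{\zeta_i}\Big(1-\frac A{\zeta_i+\sigma}-\sum_{j=1}^p\frac k{\zeta_i+\zeta_j}\Big),\qquad
\frac{\partial\Psi_{A,b}}{\partial b}=\frac bk\log\frac{\sigma}{A+b}.
\end{equation}

\begin{theorem}\label{allk}
Let $p\ge1$, $k>0$, $\nu\ge-1/2$ and $\Psi=\Psi_{\nu+2,0}$. Then $Fe^{-\Psi}$ is nondecreasing in each variable, and for all $x\in[0,\infty)^p$
$$
0\le\log F(x)-\big(\Psi(x)-\Psi(0)\big)\le3\bar k\sum_{i=1}^p\log(1+x_i).
$$
\end{theorem}

\begin{proof}
Let $A=\nu+2$. By (\ref{grad}) and Lemma \ref{alg} with $J=\{0,\dots,p\}$,
\begin{equation}\label{gradmax}
0\le\frac{\partial\Psi_{A,0}}{\partial x_i}=x_i\max_{s>0}\Big(U_i(s)-\frac k{2\zeta_i(s)^2}\Big).
\end{equation}
This lies between $B_i(A,x)-k/(2x_i)$ and $B_i(A,x)$. From (\ref{main1}) and $r_i\le1$ we get
$$
0\le r_i-\frac{\partial\Psi}{\partial x_i}\le\min\Big\{1,\frac{2\bar k}{x_i}\Big\}\le\frac{3\bar k}{1+x_i},
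$$
and we integrate in one variable after another.
\end{proof}

\begin{remark}
By (\ref{gradmax}), replacing $A$ by $A'$ changes the derivative by at most $\min\{1,|A-A'|/x_i\}$. A bounded shift of $A$ therefore adds an error of the same form as that in Theorem \ref{allk}. For fixed $k$, $\nu=O(p)$ and $x_i$ of order $p$, $\log F$ is of order $p^2$ and the error is $O(p\log p)$. This proves the Br\'ezin--Gross formula for every $k$, with no assumption on the distribution of the $x_i$.
\end{remark}

\section{Very sharp bounds in the complex case}\label{sec3}

We now take $k=1$ and $\nu\ge0$, and we apply Lemma \ref{max} to $\log F$ instead of its derivative. For $k=1$ there is a determinantal formula \cite{GR}. With $f_m(x)=x^{m-\nu}I_{\nu+m}(x)$ it reads
\begin{equation}\label{det}
F(x)=G_p(x)\prod_{m=0}^{p-1}2^{\nu+m}\Gamma(\nu+m+1),\qquad
G_p(x)=\frac{\det[f_{j-1}(x_i)]_{i,j=1}^p}{\prod_{i<j}(x_j^2-x_i^2)} .
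\end{equation}
In the proof it serves only to identify the behaviour at infinity.

\subsection{Properties of the comparison functions}

\begin{lemma}\label{res}
Let $k=1$ and $V=2\partial_1\Psi_{\nu,b}$.
\begin{enumerate}
\item If $b=0$ and $\nu>0$, then $\cR V>0$ at all points of $Q$ with $t_1>0$.
\item If $b=5/8$ and $\nu\ge0$, then $\cR V<0$ in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{alg} with $s=\sigma$ given by (\ref{sigma}), $J=\{0,\dots,p\}$, $m_0=\nu$ and $m_j=1$ for $j\ge1$. Then $w_*=b/\sigma$, and by (\ref{grad}) $V=u(t_1)$ and $V\circ\tau_j=u(t_j)$. At $z=t_1$ the terms $j=0$ and $j=1$ of (\ref{ident}) are $2\nu u$ and $2u+2t_1u'$. Subtracting (\ref{ident}) from (\ref{R}) and using (\ref{par}),
$$
\cR V=2t_1\big(\partial_1V-u'(t_1)\big)-\frac{b^2}{\zeta_1^2}
=\frac{t_1}{4\zeta_1^4}-\frac{2bt_1}{\zeta_1^3}\,\partial_1\sigma-\frac{b^2}{\zeta_1^2}.
$$
This proves part 1, and also part 2 when $t_1=0$. Differentiation of (\ref{sigma}) gives
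$$
-\partial_1\sigma=\frac1{2\zeta_1^3}\Big(\frac{\nu+b}{\sigma^2}+\sum_{j=1}^p\frac{\sigma}{\zeta_j^3}\Big)^{-1}<\frac{\sigma^2}{2b\zeta_1^3}.
$$
Therefore, for $t_1>0$ and with $\rho=\sigma/\zeta_1$,
$$
\zeta_1^2\,\cR V<(1-\rho^2)(\tfrac14+\rho^2)-b^2\le(\tfrac58)^2-b^2=0.\qedhere
$$
\end{proof}

\subsection{Main results}

\begin{theorem}\label{complex}
Let $k=1$, $p\ge1$, $\nu\ge0$ and
$$
C_{\nu,p}=\pi^{-p/2}\prod_{m=0}^{p-1}2^{\nu+m}\Gamma(\nu+m+1).
$$
For all $x\in[0,\infty)^p$,
\begin{equation}\label{main3}
C_{\nu,p}\,e^{\Psi_{\nu,0}(x)}\le F(x)\le C_{\nu,p}\,e^{\Psi_{\nu,5/8}(x)} .
\end{equation}
The quotient of the upper and the lower bound is at most
\begin{equation}\label{gap}
\Big(1+\frac{p}{\nu+5/16}\Big)^{25/128}.
\end{equation}
If $\sum_j1/x_j<1$, it is also at most $\big(1-\sum_j1/x_j\big)^{-25/128}$.
\end{theorem}

\begin{proof}
Let $b=0$ or $b=5/8$. When $b=0$ we may assume $\nu>0$, by continuity. Put
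$$
d_p=\log(F/C_{\nu,p})-\Psi_{\nu,b},\qquad d_0=0 .
$$
We prove by induction on $p$ that $d_p\le0$ if $b=5/8$ and $d_p\ge0$ if $b=0$. By Lemma \ref{boundary} of the Appendix, $e^{d_p}$ is continuous on the compact set $[0,\infty]^p$, and on each face $t_i=\infty$ it equals $e^{d_{p-1}}$ in the remaining variables. Thus, if the inequality holds for $p-1$ but not for $p$, then $d=d_p$ attains its global maximum ($b=5/8$) or minimum ($b=0$) at a finite point $t^*\in Q$.

Let $V=2\partial_1\Psi_{\nu,b}$, so that $v-V=2\partial_1d$. Since $d$ is symmetric, the second term in (\ref{J}) is absent from $\cJ_jd$. From $\cR v=0$ we then obtain
\begin{equation}\label{scalar}
t_1\partial_1^2d+\big(\nu+1+\tfrac12t_1(v+V)\big)\partial_1d+\sum_{j\ge2}\cJ_jd=-\tfrac14\cR V .
\end{equation}

If $b=5/8$, the left side is not positive at $t^*$ by Lemma \ref{max}, while the right side is positive by Lemma \ref{res}. This contradiction proves the upper bound.

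If $b=0$ and $t^*\ne0$, we may assume by symmetry that $t_1^*>0$. Lemma \ref{max} applied to $-d$ shows that the left side of (\ref{scalar}) is not negative at $t^*$, while the right side is negative. It remains to exclude $t^*=0$. On the axis $t_2=\dots=t_p=0$ we have $\cJ_jd=\partial_1d$, and (\ref{scalar}) shows that
$$
t_1^{\nu+p}\exp\Big(\frac12\int_0^{t_1}(v+V)\Big)\,\partial_1d
$$
is strictly decreasing there. It vanishes at $t_1=0$, so $\partial_1d<0$ for $t_1>0$ and the origin is not a minimum. This proves the lower bound.

Finally, let $b=5/8$ and let $\sigma(\beta)$ be the solution of (\ref{sigma}) with $A+b$ replaced by $\nu+\beta$. By (\ref{grad}),
$$
\Psi_{\nu,b}-\Psi_{\nu,0}=\int_0^b\beta\log\frac{\sigma(\beta)}{\nu+\beta}\,d\beta .
$$
Equation (\ref{sigma}) gives $(\nu+\beta)/\sigma(\beta)\ge1-\sum_j1/x_j$, and the last assertion follows because $b^2/2=25/128$. It also gives $\sigma(\beta)\le\nu+\beta+p$. By Jensen's inequality for the density $2\beta/b^2$, and then by the concavity of $\beta/(\nu+\beta)$, the integral is at most
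$$
\frac{b^2}2\log\Big(1+\frac{2p}{b^2}\int_0^b\frac{\beta\,d\beta}{\nu+\beta}\Big)\le\frac{b^2}2\log\Big(1+\frac p{\nu+b/2}\Big).\qedhere
$$
\end{proof}

When all the arguments are equal, we obtain bounds for ordinary modified Bessel functions. For scalar $x>0$ let $D_{\nu,p}(x)=\det[I_{\nu+j-i}(x)]_{i,j=1}^p$. The case $p=2$ is the Tur\'anian $I_\nu^2-I_{\nu-1}I_{\nu+1}$, which corresponds to the double ratio studied in \cite{Seg21}.

\begin{corollary}\label{turan}
For $p\ge1$, $\nu\ge0$ and $x>0$,
$$
C_{0,p}\,x^{\nu p}e^{\Psi_{\nu,0}(x,\dots,x)}\le D_{\nu,p}(x)\le C_{0,p}\,x^{\nu p}e^{\Psi_{\nu,5/8}(x,\dots,x)} .
$$
In particular, for $x>p$,
\begin{equation}\label{lis}
1\le\frac{(2\pi)^{p/2}\,x^{p^2/2}\,e^{-px}}{0!\,1!\cdots(p-1)!}\,D_{0,p}(x)\le\Big(1-\frac px\Big)^{-25/128}.
\end{equation}
\end{corollary}

\begin{proof}
The product $G_p(x,\dots,x)\prod_{m<p}m!$ is the Wronskian of $f_0,\dots,f_{p-1}$ with respect to $x^2$. We multiply each $f_m$ by $x^{2\nu}$ and use that the derivative of $x^aI_a(x)$ with respect to $x^2$ is $\frac12x^{a-1}I_{a-1}(x)$. This gives $D_{\nu,p}(x)=x^{\nu p}G_p(x,\dots,x)\prod_{m<p}2^mm!$, and Theorem \ref{complex} applies. For $\nu=0$ and $x>p$ we have $\sigma=0$ and $\Psi_{0,0}=px-\frac12p^2\log(2x)$.
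\end{proof}

\begin{remark}
By Gessel's formula \cite{Ges}, $e^{-x^2/4}D_{0,p}(x)$ is the probability that a uniform random permutation, whose size is Poisson with mean $x^2/4$, has no increasing subsequence longer than $p$. Its asymptotic behaviour is known \cite{Joh,BDJ}. Inequality (\ref{lis}) bounds the whole lower tail on both sides, for all finite $p$ and with explicit constants.
\end{remark}

\subsection{Sharpness of the bounds}

Both bounds in (\ref{main3}) are asymptotically exact as $\nu/p\to\infty$, uniformly in $x$. They are also exact as $\sum_j1/x_j\to0$, uniformly in $\nu$ and $p$. A power of $p$ cannot be avoided in (\ref{gap}). Indeed, $F(0)=1$, while the expansion of the Barnes function \cite[5.17.5]{DLMF} shows that
$$
C_{0,p}\,e^{\Psi_{0,0}(0)}=(2\pi)^{-p/2}\,p^{-p^2/2}\,e^{3p^2/4}\prod_{m<p}m!
$$
is asymptotic to a constant times $p^{-1/12}$. For $\nu=0$ the best exponent therefore lies between $1/12$ and $25/128$.

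We return now to general $k$ and to the ratios. Let $A=\nu+\frac32-\bar k\ge\frac25k$, and let $\sigma_i$ and $\zeta_i=\zeta_i(\sigma_i)$ correspond to this $A$. Evaluating both functions $U_i$ at $s=\sigma_i$, and keeping only the term $j=0$ in (\ref{mix}), we find
$$
B_i(A,x)-B_i(\nu+2,x)\le\frac{(\bar k+\frac12)\,x_i}{\zeta_i(\zeta_i+\sigma_i)}\le(\bar k+\tfrac12)\min\Big\{\frac1{\zeta_i},\frac{B_i(A,x)}A\Big\}.
$$
The absolute error is thus $O(1/x_i)$ and the relative error is $O(1/\nu)$, uniformly in $p$ and in all other variables. If $x_j\le\theta k(p-1)$ for all $j\ne i$, with $\theta<1$ fixed, then $\sigma_i\ge k(p-1)\sqrt{1-\theta^2}$ and the absolute error is also $O(1/p)$.

For $k\le1$ the parameter $\nu+\frac12$ in (\ref{main2}) is the best possible for every $p$. To see this, take $x_2=\dots=x_p=0$ and $x_1\to\infty$. Then
$$
r_1=\frac{I_c(x_1)}{I_{c-1}(x_1)}=1-\frac{c-\frac12}{x_1}+O(x_1^{-2}),\qquad B_1=1-\frac{A+k(p-1)}{x_1}+O(x_1^{-2}).
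$$

\begin{remark}
For $p=1$ the lower bound in (\ref{main1}) is weaker than that in (\ref{amos}), and we do not claim that $\nu+2$ is optimal. However, it cannot be replaced by $\nu+1$ when $p\ge2$ and $(1-k)c>k$. At $t=0$ we have $v=1/(2c)$ and $\partial_1v=-1/(8c^2(c+1))$, and the derivative of $\cR v=0$ with respect to $t_2$ gives $(c-k)\partial_2v=-k\partial_1v$. For $A=\nu+1$, the function $V$ of Lemma \ref{sign} has $V=1/(2c)$ and $\partial_2V=k/(8c^4)>\partial_2v$ at $t=0$.
\end{remark}

\section*{Appendix}

The constants in the first lemma depend on $p$, $k$ and $\nu$. They do not enter the final bounds.

\begin{lemma}\label{apriori}
There are positive constants $c_0$ and $C$ such that, for all $x\in[0,\infty)^p$,
$$
\frac{c_0}{1+x_1}\le v\le\min\Big\{1,\frac1{x_1}\Big\},\qquad x_1(1-r_1)\le C .
$$
\end{lemma}

\begin{proof}
Fix $x_2,\dots,x_p$, and let $\langle\cdot\rangle$ be the average with respect to the probability measure proportional to $e^{x_2\xi_2+\dots+x_p\xi_p}dP(\xi)$. By (\ref{laplace}),
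\begin{equation}\label{mean}
r_1=\frac{\langle\xi_1\sinh(x_1\xi_1)\rangle}{\langle\cosh(x_1\xi_1)\rangle}.
\end{equation}
Thus $0\le r_1\le1$, and the same holds for every $r_j$. Also $\partial r_1/\partial x_1$ is the variance of a random variable with values in $[-1,1]$, so it lies in $[0,1]$. This gives the upper bound for $v$.

Given $X>0$, the interval $[X/2,X]$ contains an interval of length $\ell=X/(6p)$ at distance at least $\ell$ from $0,x_2,\dots,x_p$. By the mean value theorem, $\partial r_1/\partial x_1\le1/\ell$ at some point $x_1$ of it. At that point (\ref{ric}) gives
$$
1-r_1\le1-r_1^2\le\big(2\nu+2+3k(p-1)\big)/\ell=C/X .
$$
Since $r_1$ is nondecreasing in $x_1$, the same bound holds at $x_1=X$.

Now fix $X=2C$, so that $r_1\ge1/2$ for $x_1\ge X$. From (\ref{mean}),
$$
x_1\langle\xi_1^2\rangle/\cosh x_1\le r_1\le\langle\xi_1^2\rangle\sinh x_1 .
$$
The second inequality at $x_1=X$ gives $\langle\xi_1^2\rangle\ge1/(2\sinh X)$. The first then gives $v\ge1/\sinh(2X)$ for $x_1\le X$, while $v\ge1/(2x_1)$ for $x_1\ge X$.
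\end{proof}

\begin{lemma}\label{boundary}
Let $k=1$, $\nu,b\ge0$ and $\nu+b>0$. The function $e^{d_p}=\pi^{p/2}G_p\,e^{-\Psi_{\nu,b}}$ extends continuously to $[0,\infty]^p$, and its value at $x_p=\infty$ is $e^{d_{p-1}(x_1,\dots,x_{p-1})}$, where $d_0=0$.
\end{lemma}

\begin{proof}
Let $y=\sqrt{1+x^2}$ and $\theta=1/y$. The function $\sqrt{2\pi x}\,e^{-x}I_a(x)$ has an asymptotic expansion in powers of $1/x$, with leading term $1$, which can be differentiated term by term \cite[10.40]{DLMF}. Hence $\phi_m(\theta)=e^{-y}y^{\nu+3/2-p}f_m(x)$ extends to a $C^\infty$ function on $[0,1]$ for $0\le m\le p-1$. Put
$$
W=\prod_ie^{-y_i}y_i^{\nu+1/2}\prod_{i<j}(y_i+y_j).
$$
Because $x_j^2-x_i^2=(y_i+y_j)y_iy_j(\theta_i-\theta_j)$, we have
$$
WG_p=\frac{\det[\phi_{j-1}(\theta_i)]}{\prod_{i<j}(\theta_i-\theta_j)} .
$$
Up to sign, this is a determinant of divided differences of smooth functions, so it is continuous on $[0,1]^p$.

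The solution $\sigma$ of (\ref{sigma}) is continuous on $[0,\infty]^p$, with values in $[\nu+b,\nu+b+p]$. The differences $\zeta_i-y_i$ are bounded, and they tend to $0$ as $x_i\to\infty$, uniformly in the other variables. It follows from (\ref{Psi}) that $We^{\Psi_{\nu,b}}$ is continuous and positive on $[0,\infty]^p$. This proves the first assertion.

Let now $x_p\to\infty$ with $x_1,\dots,x_{p-1}$ fixed and distinct. Expanding the determinant in (\ref{det}) along its last row,
$$
G_p\sim G_{p-1}\,(2\pi)^{-1/2}e^{x_p}x_p^{1/2-\nu-p}\qquad(G_0=1).
$$
By (\ref{Psi}), $e^{\Psi_{\nu,b}}$ is asymptotic to $2^{-1/2}e^{x_p}x_p^{1/2-\nu-p}$ times the same function in $p-1$ variables. Thus $e^{d_p}\to e^{d_{p-1}}$, and by continuity the identity holds on the whole face.
\end{proof}

\end{document}
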